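\documentclass[reqno,10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{Price's Law without Loss of Derivatives in the Schwarzschild Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar waves outside a Schwarzschild black hole with compactly supported data of low regularity. For $2<p\le\infty$ we prove that Price's $t^{-3}$ law holds in $L^p_{\rm loc}$ for data in a Besov space $B^s_{2,q}$ exactly when this space embeds into $L^p_{\rm loc}$. This includes pointwise decay for data in $B^{3/2}_{2,1}$ and decay in $L^6_{\rm loc}$ for data of finite energy. We also determine the exact exponential decay rate in the high-frequency limit.
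\end{abstract}

\section{Introduction}

For smooth data, the late-time behavior of scalar waves outside a Schwarzschild black hole is by now well understood. Kronthaler \cite{Kr} proved that waves with compactly supported data decay at every fixed point, and later work identified the rate $t^{-3}$ and its coefficient \cite{AAG,Hi}. These results use more derivatives than are needed to make the solution bounded. One reason is the \textit{photon sphere} $r=3M$, near which light rays can orbit for arbitrarily long times. Because of these rays, the local energy has no uniform decay rate unless one gives up regularity \cite{Ra,Sb}, and one might expect a similar loss in every uniform decay estimate. The aim of this paper is to show that the loss disappears when the solution is measured in $L^p$ with $p>2$. In particular, it is absent from pointwise decay.

We work in the exterior region $r>2M>0$, with the metric
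\[
ds^2=\Big(1-\frac{2M}{r}\Big)dt^2-\Big(1-\frac{2M}{r}\Big)^{-1}dr^2-r^2dx^2 ,
\]
where $x\in S^2$ and $dx^2$ is the round metric. The Cauchy problem is
\begin{equation}\label{cauchy}
\square\phi=0,\qquad (\phi,\partial_t\phi)|_{t=0}=\Phi_0=(\phi_0,\phi_1).
\end{equation}
Fix two compact shells $K_0=[r_1,r_2]\times S^2$ and $K=[r_3,r_4]\times S^2$ of positive thickness in $\{r>2M\}$. For $s\in\R$ and $1\le q\le\infty$, let $\cB^s_q$ be the space of data in $B^s_{2,q}\times B^{s-1}_{2,q}$ supported in $K_0$. Thus $\cB^s_2$ consists of data in $H^s\times H^{s-1}$. We put
\[
s_p=\frac32-\frac3p,\qquad q_p=\begin{cases}p&\text{if }p<\infty\\ 1&\text{if }p=\infty,\end{cases}\qquad \gamma=\frac1{3\sqrt3\,M}.
\]
For $p>2$, the space $B^{s_p}_{2,q_p}$ is the largest of the $B^s_{2,q}$ that embeds into $L^p_{\rm loc}$ in three dimensions. The number $\gamma$ is the Lyapunov exponent of the photon sphere. Finally, let $\cX_p=\cB^{s_p}_2$ for $2\le p<\infty$ and $\cX_\infty=\cB^{3/2}_1$, and define the high-frequency norm of the propagator by
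\[
\mu_p(t)=\sup\Big\{\limsup_{n\to\infty}\|\phi^{(n)}(t)\|_{L^p(K)}\;:\;\|\Phi_0^{(n)}\|_{\cX_p}\le1,\ \ \Phi_0^{(n)}\to0\text{ in }\mathcal D'\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $\phi$ denote the solution of \eqref{cauchy}.
\begin{enumerate}
\item[(i)] Let $2<p\le\infty$ and $\epsilon>0$. For all $\Phi_0\in\cB^{s_p}_{q_p}$ and $t\ge1$,
\begin{equation}\label{price}
\|\phi(t)-c\,t^{-3}\|_{L^p(K)}\le C\,t^{-4+\epsilon}\,\|\Phi_0\|_{\cB^{s_p}_{q_p}},\qquad
c=-\frac{2M}{\pi}\int\frac{r^2\phi_1}{1-2M/r}\,dr\,dx .
\end{equation}
If $\Phi_0\in\cB^{3/2}_1$, then $\phi$ is continuous, and for all $t\ge0$ and all $r>2M$,
\begin{equation}\label{global}
|\phi(t,r,x)|\le\frac{C\,\|\Phi_0\|_{\cB^{3/2}_1}}{\jb\tau^2\,(\jb\tau+r)},\qquad
\tau=t-\Big|r+2M\log\Big(\frac r{2M}-1\Big)\Big| .
\end{equation}
\item[(ii)] Let $2<p\le\infty$. If $s<s_p$, or if $s=s_p$ and $q>q_p$, there is $\Phi_0\in\cB^s_q$ such that $\phi(n)\notin L^p(K)$ for all large integers $n$.
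\item[(iii)] Let $2\le p\le\infty$. For all large $t$ we have $C^{-1}e^{-\alpha\gamma t}\le\mu_p(t)\le Ce^{-\alpha\gamma t}$, where
\begin{equation}\label{alpha}
\alpha=\begin{cases}\frac12-\frac1p&\text{if }3M\in[r_3,r_4]\\[1mm]
\min\big\{\frac12,\ \frac32\big(\frac12-\frac1p\big)\big\}&\text{if }3M\notin[r_3,r_4].\end{cases}
\end{equation}
\end{enumerate}
Here $\jb\tau=(1+\tau^2)^{1/2}$, and $C$ is independent of $t$ and $\Phi_0$.
\end{theorem}

For $p=6$, part (i) gives $\|\phi(t)\|_{L^6(K)}\le Ct^{-3}\|\Phi_0\|_{H^1\times L^2}$, which is Price's law in the energy space. Part (iii) shows that no uniform decay holds for $p=2$.

The rate $t^{-3}$ was predicted by Price \cite{Pr}. Without symmetry assumptions it was proved by Tataru \cite{Ta}, by Metcalfe, Tataru and Tohaneanu \cite{MTT}, and by Donninger, Schlag and Soffer \cite{DSS}. The estimates in \cite{DSS} are stated with five angular derivatives in $L^2$ and ten in $L^1$. The leading term was found by Angelopoulos, Aretakis and Gajic \cite{AAG} and, for a class of spacetimes including Kerr, by Hintz \cite{Hi}, in both cases for data of high regularity. We use this result for smooth data as an input.

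At low regularity, Blue and Soffer \cite{BS} obtained slower decay for data in $H^{1+\epsilon}$. Interpolation of the high-frequency estimates of Wunsch and Zworski \cite{WZ} with energy conservation likewise leads to an arbitrarily small loss, but it cannot remove the loss. Strichartz estimates without loss are known in the presence of hyperbolic trapping \cite{BGH} and in the Schwarzschild geometry \cite{MMTT}, but they give no rate. To our knowledge, neither a decay rate at the critical regularity $s_p$ nor the exponents \eqref{alpha} were known before.

Our main tool is the commutator vector field of Holzegel and Kauffman \cite{HK}. It is developed further in \cite{Ma,HMV} and has microlocal predecessors in \cite{Dy,HV}. We combine it with a scaling operator, an idea used in this geometry by Luk \cite{Lu}, and with identities of Klainerman and Sideris \cite{KS}.

The argument proceeds as follows. Section 2 fixes the notation and recalls the result for smooth data. In Section 3 we derive an inhomogeneous energy estimate for the commuted equation. In Section 4 we deduce that high time derivatives of the solution decay rapidly and without loss after applying the operator $Q=\partial_t^2-\gamma^2\Delta_{S^2}$, whose symbol vanishes on the trapped rays. Section 5 converts this into decay in $L^p$ and shows that a rough solution differs from a smooth one by a rapidly decaying term. In Section 6 we describe the thin cone of directions from which rays arrive at late times, and we complete the proof of Theorem \ref{main}.

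\section{Preliminaries}

In this section we pass to the Regge-Wheeler coordinate and introduce the function spaces. By scaling we may assume $M=1$, so that $\gamma^2=1/27$.

Let $u=r+2\log(r/2-1)$, so that $\tau=t-|u|$. A prime on a function denotes $d/du$. The function $\psi=r\phi$ satisfies
\begin{equation}\label{wave}
(\partial_t^2+A)\psi=0,\qquad A=-\partial_u^2+V\Big(L^2+\frac2r\Big),\qquad V=\frac1{r^2}\Big(1-\frac2r\Big),
\end{equation}
where $L^2=-\Delta_{S^2}$. We regard $\psi(t)$ as a function on $\Sigma=\R\times S^2$ with the measure $du\,dx$. We write $\Psi_0=(\psi_0,\psi_1)=r\Phi_0$, $K_0=I\times S^2$ and $K=J\times S^2$. Compactly supported distributional data have a unique solution. It propagates with speed at most one in $u$, and at each fixed time it depends continuously on the data in every Sobolev norm.

Let $\Lambda=(1-\partial_u^2+L^2)^{1/2}$, and let $\Pi_j$, $j\ge0$, be its spectral projection onto $[2^j,2^{j+1})$. We use the norms
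\[
\|\Psi_0\|_s^2=\|\Lambda^s\psi_0\|_{L^2}^2+\|\Lambda^{s-1}\psi_1\|_{L^2}^2,\qquad
\|\Psi_0\|_{s,q}=\big\|\big(2^{js}\|\Pi_j\Psi_0\|_0\big)_j\big\|_{\ell^q}.
\]
For data supported in $K_0$, the norm $\|\Psi_0\|_{s,q}$ is equivalent to $\|\Phi_0\|_{\cB^s_q}$. The constants implicit in $\lesssim$ may depend on fixed intervals, exponents and numbers of derivatives. They never depend on time, on the data, or on the angular mode.

\begin{lemma}\label{bounded}
For data supported in a fixed compact set and $s\ge0$, we have $\|\psi(t)\|_{H^s(\Sigma)}\lesssim\|\Psi_0\|_s$. Moreover, $\|\psi(t)\|_{B^{3/2}_{2,1}(\Sigma)}\lesssim\|\Psi_0\|_{3/2,1}$.
\end{lemma}

\begin{proof}
Using the Friedrichs extension of $A$, we have
\[
\psi(t)=\cos(t\sqrt A)\psi_0+A^{-1/2}\sin(t\sqrt A)\psi_1 .
\]
Let $\chi\in C_0^\infty(\R)$ equal one near the support of the data. Since $V>0$, every $g$ in the form domain satisfies $\|\chi g\|_{H^1}\lesssim\|\sqrt Ag\|_{L^2}$. Hence $|(\psi_1,g)|\lesssim\|\psi_1\|_{H^{-1}}\|\sqrt Ag\|_{L^2}$, and the case $s=0$ follows by duality. Next,
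\[
\|g\|_{H^{2j+2}}\lesssim\|g\|_{H^{2j}}+\|Ag\|_{H^{2j}}+\|L^2g\|_{H^{2j}},
\]
and both $A$ and $L^2$ commute with the equation. This gives the claim for all even $s$ by induction. The remaining statements follow by interpolation, applied to the solution with data $\chi\Psi_0$.
\end{proof}

For smooth data we use the following part of \cite[Theorems 1.1 and 1.2]{Hi}.

\begin{theorem}\label{smooth}
For data $\Phi_0\in C^\infty$ supported in a fixed compact subset of $\{r>2M\}$ and for $\epsilon>0$,
\[
\sup_K|\phi(t)-ct^{-3}|\le Ct^{-4+\epsilon}\quad(t\ge1),\qquad
|\phi|\le\frac{C}{\jb\tau^2(\jb\tau+r)}\quad(t\ge0),
\]
with $c$ as in \eqref{price}. Here $C\lesssim\|\Psi_0\|_\sigma$ for some large $\sigma$.
\end{theorem}

The second bound is formulated in \cite{Hi} for large values of a time function $t_*=\tau+O(1)$. For the remaining values of $\tau$ it follows from Lemma \ref{bounded} and finite speed of propagation.

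\section{Energy Estimates for the Commuted Equation}

In this section and the next we fix a spherical harmonic of degree $l$. Then $L^2=l(l+1)$, and the wave operator becomes
\[
P=\partial_t^2-\partial_u^2+V_l,\qquad V_l=V\big(l(l+1)+2/r\big).
\]
We set $\ell=(1+l(l+1))^{1/2}$. Functions $v(t,u)$ are taken to be real, smooth and compactly supported in $u$, locally uniformly in $t$. We write $\|\cdot\|$ for the norm of $L^2([0,\infty)\times\R)$, and
\[
E[v]=\int e\,du,\qquad e=\tfrac12\big(v_t^2+v_u^2+V_lv^2\big).
\]
If $Pv=F$, then
\begin{equation}\label{energy}
\partial_te-\partial_u(v_tv_u)=Fv_t,\qquad
\sup_tE[v]\le E[v](0)+\|\jb uF\|\,\|\jb u^{-1}v_t\| .
\end{equation}

With $\rho=1/r\in(0,\frac12)$, define
\[
f=(1-3\rho)\sqrt{1+6\rho}=\tanh\theta,\qquad b=\frac{\rho}{\sqrt{1+6\rho}} .
\]
Direct computation gives
\begin{equation}\label{ident}
\rho'=-V,\qquad V=\gamma^2(1-f^2)=\frac{\gamma^2}{\cosh^2\theta},\qquad\theta'=b,\qquad V'=-2bfV .
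\end{equation}
On the photon sphere, $\theta=0$ and $b=\gamma$. As $u\to+\infty$, both $1/b$ and $\cosh\theta$ are comparable to $u$. As $u\to-\infty$, $b\to\frac14$ and $\cosh\theta$ is comparable to $e^{-u/4}$. We introduce
\[
X=\partial_u+f\partial_t,\qquad W=\cosh\theta\,X,\qquad\widetilde W=W+2b\sinh\theta .
\]
Up to a constant factor, $W$ is the vector field of \cite{HK}, where the damping term in the next lemma was discovered.

\begin{lemma}\label{commute}
If $Pv=F$ and $w=Wv$, then
\begin{equation}\label{weq}
(P+2b\,\partial_t+\nu)w=\widetilde WF-\frac{b'}{\cosh\theta}\,v_t+2V^2\cosh\theta\;v,
\end{equation}
where $\nu=b^2+b'f=b^2\big[1-(1-2\rho)(1-9\rho^2)\big]>0$.
\end{lemma}

\begin{proof}
Let $\square_0=\partial_t^2-\partial_u^2$. Differentiating $w=\cosh\theta\,v_u+\sinh\theta\,v_t$, we find
\[
\square_0w=W\square_0v-2b(\sinh\theta\,v_{uu}+\cosh\theta\,v_{tu})-b^2w-b'(\sinh\theta\,v_u+\cosh\theta\,v_t).
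\]
The two brackets equal $w_t-\sinh\theta\,\square_0v$ and $fw+v_t/\cosh\theta$, respectively. Thus
\[
(\square_0+2b\,\partial_t+\nu)w=\widetilde W(F-V_lv)-b'v_t/\cosh\theta .
\]
By \eqref{ident}, $V_l'+2bfV_l=-2V^2$, so $\widetilde W(V_lv)=V_lw-2V^2\cosh\theta\,v$. The expression for $\nu$ follows from $b'=-V(1+3\rho)(1+6\rho)^{-3/2}$.
\end{proof}

Let $\widetilde E[w]=E[w]+\frac12\int\nu w^2du$, and define
\begin{align*}
\cN_0[v]^2&=\sup_{t\ge0}E[v]+\|\jb u^{-1}v_t\|^2,\\
\cN[v]^2&=\cN_0[v]^2+\sup_{t\ge0}\widetilde E[Wv]+\|b^{1/2}Wv_t\|^2 .
\end{align*}
The following is an inhomogeneous variant of the main estimate of \cite{HK}. We need specific weights on the source, so we give a direct proof.

\begin{proposition}\label{basic}
If $Pv=F$, then
\[
\cN[v]^2\lesssim E[v](0)+\widetilde E[Wv](0)+\|\jb uF\|^2+\|b^{-1/2}\widetilde WF\|^2 .
\]
\end{proposition}

\begin{proof}
We multiply \eqref{weq} by $w_t=\cosh\theta\,Xv_t$ and integrate in $u$. The last two terms on the right give
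\begin{align*}
-\int b'v_tXv_t&=\frac12\int b''v_t^2-\frac12\frac d{dt}\int b'fv_t^2,\\
2\gamma^2\int VvXv_t&=2\gamma^2\Big(\frac d{dt}\int VvXv-\int Vv_tv_u-\int Vfv_t^2\Big).
\end{align*}
Multiplying the identity in \eqref{energy} by $\rho$, we get $\int Vv_tv_u=\frac d{dt}\int\rho e-\int\rho Fv_t$. Altogether,
\begin{equation}\label{identity}
\frac d{dt}\big(\widetilde E[w]+D\big)+\int\Big(2bw_t^2+\big(2\gamma^2Vf-\tfrac12b''\big)v_t^2\Big)
=\int\big(w_t\widetilde WF+2\gamma^2\rho Fv_t\big),
\end{equation}
where $D=\int\big(\frac12b'fv_t^2-2\gamma^2VvXv+2\gamma^2\rho e\big)$. Since $V^2\le V_l$, we have $|D|\lesssim E[v]$. From $b''=V(2\rho+6\rho^2-15\rho^3-90\rho^4)(1+6\rho)^{-5/2}$ we obtain
\[
2\gamma^2Vf-\frac12b''=V\,\frac{4+6\rho+54\rho^2-27\rho^3-162\rho^4}{54\,(1+6\rho)^{5/2}}>0,
\]
because $27\rho^3+162\rho^4\le54\rho^2$ for $\rho\le\frac12$.

We now take all norms over a finite time interval $[0,T]$. Put $Y_0=\|\jb u^{-1}v_t\|$ and $Y_1=\|b^{1/2}w_t\|$. By \eqref{energy} and \eqref{identity},
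\[
\sup E[v]+\sup\widetilde E[w]+Y_1^2\lesssim E[v](0)+\widetilde E[w](0)+\|\jb uF\|Y_0+\|b^{-1/2}\widetilde WF\|Y_1 .
\]
To control $Y_0$, let $g=\frac\pi2-\arctan u$ and integrate
\[
X(gv_t^2)=-\jb u^{-2}v_t^2+2g\,v_tw_t/\cosh\theta
\]
over $[0,T]\times\R$. Since $\jb ug/\cosh\theta\lesssim b^{1/2}$, this yields $Y_0^2\lesssim\sup E[v]+Y_0Y_1$, and hence $Y_0^2\lesssim\sup E[v]+Y_1^2$. We combine the two inequalities, absorb the factors $Y_0$ and $Y_1$, and let $T\to\infty$.
\end{proof}

We also need an estimate without $W$, in which a local error term is allowed.

\begin{lemma}\label{outer}
If $R$ is sufficiently large, independently of $l$, then
\[
\cN_0[v]^2\lesssim E[v](0)+\|\jb uPv\|^2+\ell^2\int_0^\infty\!\!\int_{-R}^Rv^2\,du\,dt .
\]
\end{lemma}

\begin{proof}
With $g=\arctan u$,
\[
\int gv_uPv=\frac d{dt}\int gv_tv_u+\frac12\int\Big(\jb u^{-2}(v_t^2+v_u^2)-(gV_l)'v^2\Big).
\]
We have $-2bf-rV\le V_l'/V_l\le-2bf$. The upper bound behaves like $-2/u$ as $u\to+\infty$, and the lower bound tends to $\frac12$ as $u\to-\infty$. Hence $(gV_l)'\le0$ for $|u|\ge R$, while $|(gV_l)'|\lesssim\ell^2$ everywhere. The claim follows by integrating in time and using \eqref{energy}.
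\end{proof}

\section{Decay of Higher Time Derivatives}

We now introduce weights in time. Let $P\psi=0$, with smooth data supported in a fixed compact interval. We choose $R$ as in Lemma \ref{outer} and so large that this interval lies in $(-R,R)$. By $\|\Psi_0\|_s$ we mean the norm of the data multiplied by the normalized spherical harmonic. Note that $\ell\|\Psi_0\|_s\le\|\Psi_0\|_{s+1}$.

Choose $a\in C^\infty(\R)$ with $a=0$ for $|u|\le R+1$ and $a=u$ for $|u|\ge R+2$. We set
\[
S=t\partial_t+a\partial_u-\tfrac12a',\qquad\psi_{n,k}=\partial_t^nS^k\psi .
\]
Then $\partial_tS=(S+1)\partial_t$, and $S=t\partial_t$ near $[-R,R]$. Let $\cU$ be the space of smooth functions $U(u)$ such that, for all $j\ge0$,
\[
U^{(j)}=O(u^{-2-j})\ \ (u\to+\infty),\qquad U^{(j)}=O(e^{\sigma u})\ \ (u\to-\infty)\ \text{ for every }\sigma<\tfrac12 .
\]
It contains $V$, $V/r$ and $C_0^\infty(\R)$. It is invariant under $U\mapsto aU'$ and $U\mapsto a'U$.

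\begin{lemma}\label{scaling}
There are $U_i=U_i^{kj}\in\cU$, independent of $l$, such that for all $n\ge1$,
\begin{equation}\label{source}
P\psi_{n,k}=\sum_{j<k}\Big(U_1\,\partial_t\psi_{n+1,j}+(\ell^2U_2+U_3)\,\partial_t\psi_{n-1,j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
One computes
\[
PS=(S+2a')P+2(1-a')\partial_t^2+\tfrac12a'''-2a'V_l-aV_l' .
\]
The terms after the first form an operator of the type $U_1\partial_t^2+\ell^2U_2+U_3$. This type is preserved by multiplication with $a'$ and by commutation with $S$, because $[S,U]=aU'$ and $[S,U\partial_t^2]=(aU'-2U)\partial_t^2$. By induction, $PS^k\psi$ is a sum of such operators applied to $S^j\psi$, $j<k$. It remains to apply $\partial_t^n$.
\end{proof}

The operator $Q=\partial_t^2+\gamma^2L^2$ commutes with $P$. It has order two, so for $Z=Q$ both sides of the next estimate contain the same number of derivatives.

\begin{lemma}\label{local}
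Let $Z\in\{Q,\partial_t,\ell\}$ and $n\ge2k$. Then for $t\ge0$,
\[
\|Z\partial_t^n\psi(t)\|_{L^2(-R,R)}\lesssim\jb t^{-k}\|\Psi_0\|_{n+2}.
\]
\end{lemma}

\begin{proof}
We first show by induction on $k$ that
\begin{equation}\label{Nbound}
\cN[\psi_{n,k}]\lesssim\|\Psi_0\|_{n+k+2}\qquad\text{for }n\ge k .
\end{equation}
At $t=0$, the function $\partial_t^i\psi_{n,k}$ is a constant multiple of $\partial_t^{n+i}\psi$. Hence the initial energies in Proposition \ref{basic} are $\lesssim\|\Psi_0\|_{n+2}^2$, which settles the case $k=0$. For a source $F=Uv_t$ with $U\in\cU$ we have
\[
\widetilde WF=U\,Wv_t+\cosh\theta\,(U'+2bfU)\,v_t .
\]
Moreover, $\jb u^2|U|\lesssim1$, $|U|\lesssim b$ and $b^{-1/2}\cosh\theta\,(|U'|+b|U|)\lesssim\jb u^{-1}$. Therefore
\begin{equation}\label{Ubound}
\|\jb uF\|\lesssim\cN_0[v],\qquad\|b^{-1/2}\widetilde WF\|\lesssim\cN[v].
\end{equation}
Proposition \ref{basic} and \eqref{source} now give
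\[
\cN[\psi_{n,k}]\lesssim\|\Psi_0\|_{n+2}+\sum_{j<k}\big(\cN[\psi_{n+1,j}]+\ell^2\cN[\psi_{n-1,j}]\big),
\]
and \eqref{Nbound} follows.

Let $\zeta=\partial_t^n\psi$ with $n\ge2k$. On $[-R,R]$, the function
\[
t^k\zeta=S(S-1)\cdots(S-k+1)\partial_t^{n-k}\psi
\]
is a linear combination of the $\psi_{n-k,j}$, $j\le k$. Also $V_l\gtrsim\ell^2$ there. We apply \eqref{Nbound} and divide by $t^k$ when $t\ge1$, and we use the case $k=0$ when $t\le1$. This gives
\[
\|(v_t,v_u,\ell v)(t)\|_{L^2(-R,R)}\lesssim\jb t^{-k}\|\Psi_0\|_{n+2}\qquad\text{for }v=\zeta\text{ and }v=X\zeta .
\]
The cases $Z=\partial_t$ and $Z=\ell$ follow at once. The case $Z=Q$ follows because, by \eqref{ident}, the equation $P\zeta=0$ can be written as
\[
(1-f^2)\,Q\zeta=(\partial_u-f\partial_t)X\zeta-f'\zeta_t-2\rho V\zeta .\qedhere
\]
\end{proof}

This estimate extends to the whole exterior region.

\begin{proposition}\label{weighted}
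Let $\zeta=\partial_t^n\psi$ with $n\ge2k+3$. Then for $t\ge0$,
\[
\big\|\jb\tau^k(Q\zeta,\zeta_u,\ell\zeta)(t)\big\|_{L^2(\R)}\lesssim\|\Psi_0\|_{n+2}.
\]
\end{proposition}

\begin{proof}
Let $\eta=Z\psi$ with $Z$ as in Lemma \ref{local}. Then $P\eta=0$, so \eqref{source} holds for $\eta_{n,k}=\partial_t^nS^k\eta$. Write $\partial=(\partial_t,\partial_u)$ and
\[
G_i(n,k)=\sup_{t\ge0}\|\jb\tau^i\,\partial\eta_{n,k}(t)\|_{L^2(\R)} .
\]
We claim that
\begin{equation}\label{Gbound}
G_i(n,k)\lesssim\|\Psi_0\|_{n+k+3}\qquad\text{for }n\ge k+2+2i .
\end{equation}
The proposition follows from the bound on $G_k(n-1,0)$ for the three choices of $Z$.

Let first $i=0$. On $[-R,R]$, $\eta_{n,k}$ is a linear combination of the functions $t^j\partial_t^{n+j}\eta$, $j\le k$. Since $n+j\ge2(j+1)$, Lemma \ref{local} gives $\|\eta_{n,k}(t)\|_{L^2(-R,R)}\lesssim\jb t^{-1}\|\Psi_0\|_{n+k+2}$. By Lemma \ref{outer}, \eqref{source} and \eqref{Ubound},
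\[
\cN_0[\eta_{n,k}]\lesssim\|\Psi_0\|_{n+k+3}+\sum_{j<k}\big(\cN_0[\eta_{n+1,j}]+\ell^2\cN_0[\eta_{n-1,j}]\big).
\]
Induction on $k$ yields $\cN_0[\eta_{n,k}]\lesssim\|\Psi_0\|_{n+k+3}$ for $n\ge k+2$. This contains the case $i=0$.

To raise $i$ we follow \cite{KS}. With $S_0=t\partial_t+u\partial_u$,
\begin{align*}
(t^2-u^2)v_{tt}&=tS_0v_t-uS_0v_u-u^2\square_0v,\\
(t^2-u^2)v_{tu}&=tS_0v_u-uS_0v_t+tu\,\square_0v .
\end{align*}
We divide by $t+|u|$ and use $S_0\partial=\partial(S_0-1)$, $\square_0v=Pv-V_lv$ and $|u|V_l\lesssim\ell^2$. The difference $S_0-S=(u-a)\partial_u+\frac12a'$ has bounded coefficients with bounded derivatives, and $v_{uu}=v_{tt}+V_lv-Pv$. We obtain the pointwise inequality
\[
\jb\tau|\partial v_t|\lesssim|\partial Sv|+|\partial v_t|+|\partial v|+\ell^2|v|+\jb u|Pv| .
\]
We apply it to $v=\eta_{n-1,k}=\partial_t\eta_{n-2,k}$, for which $Sv=\eta_{n-1,k+1}-(n-1)v$. Using \eqref{source} once more,
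\[
G_{i+1}(n,k)\lesssim G_i(n-1,k+1)+G_i(n-1,k)+\sum_{j\le k}\big(G_i(n,j)+\ell^2G_i(n-2,j)\big).
\]
If $n\ge k+4+2i$, the induction hypothesis bounds each term by $\|\Psi_0\|_{n+k+3}$. This proves \eqref{Gbound}.
\end{proof}

\section{Reduction to Smooth Initial Data}

We return to the full equation \eqref{wave}. The constants in Proposition \ref{weighted} do not depend on $l$, so we may square and sum over the spherical harmonics. For smooth data supported in a fixed compact set and $\zeta=\partial_t^n\psi$, $n\ge2k+3$, this gives
\begin{equation}\label{summed}
\big\|\jb\tau^k(Q\zeta,\zeta_u,L\zeta,\zeta)(t)\big\|_{L^2(\Sigma)}\lesssim\|\Psi_0\|_{n+2}.
\end{equation}
We use this estimate to show that the tail of a rough solution is that of a smooth one, to any prescribed order.

\begin{theorem}\label{split}
Let $2<p\le\infty$ and $N\ge0$. There is an operator $\cR$ on $\Sigma$, with a smooth kernel supported within distance one of the diagonal, which has the following properties. For data $\Psi_0$ supported in $K_0$, the solution $\zeta$ with data $\Psi_0-\cR\Psi_0$ satisfies
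\[
\sup_{t\ge0}\|\jb\tau^N\zeta(t)\|_{L^p(\Sigma)}\lesssim\|\Psi_0\|_{s_p,q_p}.
\]
If $p=\infty$ and the right side is finite, $\zeta$ is continuous. Moreover, $\int r\,\cR\psi_1\,du\,dx=\int r\,\psi_1\,du\,dx$.
\end{theorem}

\begin{proof}
Put $\vartheta=1-2/p$, choose an integer $k>12N/\vartheta$, and let $m=k+2$. The operator $A^m$ is elliptic. It therefore has a parametrix $\mathcal P$ of order $-2m$ with kernel supported near the diagonal, and we define $\cR$ by $A^m\mathcal P=1-\cR$. Both operators act on each component of the data. The last assertion holds because $A$ is symmetric and $Ar=0$.

Fix $\chi\in C_0^\infty(\R)$ equal to one near $I$. For arbitrary data $\Psi$ on $\Sigma$, let $\zeta=\zeta[\Psi]$ be the solution with data $(1-\cR)\chi\Psi$. Then $\zeta=(-1)^m\partial_t^{2m}\tilde\psi$, where $\tilde\psi$ has the compactly supported data $\mathcal P\chi\Psi$.

Suppose first that $\Psi=\Pi_j\Psi$ and $\|\Psi\|_0=1$, and put $\lambda=2^j$. Fix $t\ge0$ and an interval $\Omega\subset\R$ of length one, and let $\delta=\sup_\Omega\jb\tau^{-k}$. Lemma \ref{bounded} and \eqref{summed}, the latter applied to $\tilde\psi$ with $n=2m$, give
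\begin{equation}\label{two}
\|\zeta\|_{H^s(\Sigma)}\lesssim\lambda^s\quad(s\ge0),\qquad
\|(Q\zeta,\zeta_u,L\zeta,\zeta)\|_{L^2(\Omega\times S^2)}\lesssim\delta\lambda^2 .
\end{equation}
By \eqref{ident}, the wave equation takes the form
\[
\zeta_{uu}+\gamma^2f^2L^2\zeta=Q\zeta+2\rho V\zeta .
\]
Let $|\cdot|_2$ and $(\cdot,\cdot)$ be the norm and scalar product of $L^2(S^2)$, and put $h(u)=|\zeta_u|_2^2+\gamma^2f^2|L\zeta|_2^2$. Then
\[
h'=2\,\mathrm{Re}\,(\zeta_u,Q\zeta+2\rho V\zeta)+2\gamma^2ff'|L\zeta|_2^2 .
\]
In each quadratic term of $h$ and $h'$, we estimate one factor by the first bound in \eqref{two} with $s=1$ and the other factor by the second bound. This yields
\[
\sup_\Omega|\zeta_u|_2^2\le\int_\Omega(h+|h'|)\lesssim\delta\lambda^3 .
\]
In the same way, $\int_\Omega|\zeta|_2^2\lesssim\min\{1,\delta\lambda^3\}$. Consequently
\[
\sup_\Omega|\zeta|_2^3\le\Big(\int_\Omega|\zeta|_2^2\Big)^{3/2}+3\sup_\Omega|\zeta_u|_2\int_\Omega|\zeta|_2^2\lesssim\delta^{1/2}\lambda^{3/2}.
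\]
On the other hand, $\sup_u|(1+L^2)\zeta|_2^2\lesssim\|\zeta\|_{H^2}\|\zeta\|_{H^3}\lesssim\lambda^5$. Agmon's inequality on the sphere, $\|g\|_{L^\infty}^2\lesssim|g|_2\,|(1+L^2)g|_2$, now gives
\[
\sup_{\Omega\times S^2}|\zeta|\lesssim\delta^{1/12}\lambda^{3/2}.
\]
For general $\Psi$ we sum over $j$ and obtain
\begin{equation}\label{sup}
|\zeta[\Psi]|\lesssim\jb\tau^{-k/12}\,\|\Psi\|_{3/2,1}.
\end{equation}
The series consists of smooth functions and converges uniformly. This proves the case $p=\infty$.

For $p<\infty$ we restrict $\zeta[\Psi](t)$ to the set $\{2^i\le\jb\tau<2^{i+1}\}$ and interpolate \eqref{sup} with $\|\zeta[\Psi](t)\|_{L^2}\lesssim\|\Psi\|_0$. By real interpolation \cite[Chapters 5 and 6]{BL},
\[
(B^0_{2,2},B^{3/2}_{2,1})_{\vartheta,p}=B^{s_p}_{2,p},\qquad(L^2,L^\infty)_{\vartheta,p}=L^p .
\]
Thus the $L^p$ norm on this set is $\lesssim2^{-ik\vartheta/12}\|\Psi\|_{s_p,p}$. Multiplying by $2^{iN}$ and summing over $i$ completes the proof.
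\end{proof}

\section{The High-Frequency Limit}

It remains to show that the function spaces are optimal and to compute $\mu_p$. Both questions concern singularities, which travel along the unit-speed geodesics of the metric $du^2+V^{-1}dx^2$ on $\Sigma$. We call these geodesics \textit{rays}.

\begin{lemma}\label{rays}
Let $I$ and $J$ be compact intervals with nonempty interior. Consider rays with $u(0)=u_1\in J$, and let $t$ be large.
\begin{enumerate}
\item[(a)] If $u(t)\in I$, then $|\dot u(0)+f(u_1)|\lesssim e^{-\gamma t}$.
\item[(b)] For fixed $u_1$, the set of values $\dot u(0)$ for which $u(t)\in I$ contains an interval of length $\gtrsim e^{-\gamma t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The geodesic equation reads $\ddot u=-\frac{V'}{2V}(1-\dot u^2)=bf(1-\dot u^2)$. We introduce the coordinate $z=\sinh\theta\in\R$ and a parameter $\beta$ with $d\beta=b\,dt$. Then $dz/d\beta=\dot u\cosh\theta$ and $d^2z/d\beta^2=z$. Hence, with $z_1=\sinh\theta(u_1)$,
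\[
z(\beta)=z_1e^{-\beta}+\delta\sinh\beta,\qquad\delta=\cosh\theta(u_1)\,\big(\dot u(0)+f(u_1)\big).
\]
Suppose that the ray reaches $z_0$ at time $T$, and let $B$ be the corresponding value of $\beta$. For $0\le\beta\le B$,
\begin{equation}\label{zformula}
z(\beta)=\frac{z_1\sinh(B-\beta)+z_0\sinh\beta}{\sinh B},\qquad|z(\beta)|\le|z_1|e^{-\beta}+|z_0|e^{\beta-B}.
\end{equation}
Moreover,
\begin{equation}\label{time}
\gamma T-B=\int_0^B\Big(\frac\gamma b-1\Big)d\beta ,
\end{equation}
where $\gamma/b-1$ is a smooth function of $z$ vanishing at $z=0$. By \eqref{zformula}, the integral is bounded when $z_0$ and $z_1$ are bounded. Since $\delta=(z_0-z_1e^{-B})/\sinh B$, part (a) follows.

For (b), fix $z_0\ne0$ corresponding to an interior point of $I$, at distance $d$ from $\partial I$. Let $\delta\to0$ with the sign of $z_0$. The ray then reaches $z_0$ at $B=\log(2z_0/\delta)+o(1)$. The integral in \eqref{time} has a limit, by \eqref{zformula} and dominated convergence on the two halves of $[0,B]$. Therefore
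\[
\gamma T=\log(1/|\delta|)+\mathrm{const}+o(1).
\]
As $|\dot u|\le1$, we have $u(t)\in I$ whenever $|t-T|<d$. For large $t$, this holds if $|\delta|e^{\gamma t}$ lies in a suitable fixed interval of positive length.
\end{proof}

At late times the singularities thus arrive from thin cones of the form
\[
\Gamma(\kappa,\ve)=\big\{\xi\in\R^3\setminus\{0\}\;:\;\big|\xi_1/|\xi|-\kappa\big|<\ve\big\}.
\]
These are neighborhoods of a plane if $\kappa=0$, and of a curved cone if $0<|\kappa|<1$. This distinction produces the two cases in \eqref{alpha}. We denote the two exponents there by $\alpha_1\le\alpha_2$, and we write $Y_p=H^{s_p}$ for $p<\infty$ and $Y_\infty=B^{3/2}_{2,1}$.

\begin{lemma}\label{cones}
Let $2\le p\le\infty$, let $\kappa$ range over a compact subset of $(-1,1)$, and let $\ve$ be small.
\begin{enumerate}
\item[(a)] If $\hat g$ vanishes outside $\Gamma(\kappa,\ve)$, then $\|g\|_{L^p}\lesssim\ve^{\alpha_1}\|g\|_{Y_p}$. If $\kappa$ stays away from zero, $\alpha_1$ can be replaced by $\alpha_2$.
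\item[(b)] There is $g\ne0$ with $0\le\hat g\in C_0^\infty(\Gamma(\kappa,\ve)\cap\{|\xi|<2\})$ and $\|g\|_{L^p}\gtrsim\ve^{\alpha_2}\|g\|_{L^2}$. If $|\kappa|\lesssim\ve$, $\alpha_2$ can be replaced by $\alpha_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\hat g$ is supported in $\frac12\le|\xi|\le2$. The general case then follows by scaling and summation, using the Littlewood-Paley inequality $\|g\|_{L^p}^2\lesssim\sum_j\|g_j\|_{L^p}^2$ if $p<\infty$. The support now has measure $\lesssim\ve$, so $\|g\|_{L^\infty}\lesssim\ve^{1/2}\|g\|_{L^2}$. H\"older's inequality gives the exponent $\alpha_1$.

If $\kappa$ stays away from zero, we write $\xi=(\xi_1,\bar\xi)$ and foliate the support by the cones $\xi_1=\sigma|\bar\xi|$. Here $\sigma$ runs over an interval of length $\lesssim\ve$ and stays away from $0$ and $\infty$. On each cone we rescale $y_1$ and apply the estimate of Strichartz \cite{St},
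\[
\Big\|\int e^{i(\bar y\cdot\bar\xi+y_1|\bar\xi|)}h(\bar\xi)\,d\bar\xi\,\Big\|_{L^6(\R^3)}\lesssim\big\||\bar\xi|^{1/2}h\big\|_{L^2(\R^2)} .
\]
The Minkowski and Cauchy-Schwarz inequalities in $\sigma$ give $\|g\|_{L^6}\lesssim\ve^{1/2}\|g\|_{L^2}$. H\"older's inequality between $p=2,6,\infty$ yields $\alpha_2$.

(b) These are the usual examples from restriction theory. If $\hat g$ is a bump function adapted to a box $\mathcal Q$, then $\|g\|_{L^p}\gtrsim|\mathcal Q|^{1/2-1/p}\|g\|_{L^2}$. Near $|\xi|=1$, the cone $\Gamma(\kappa,\ve)$ contains a Knapp box with sides comparable to $1,\ve^{1/2},\ve$. If $|\kappa|\lesssim\ve$, it contains a box with sides comparable to $1,1,\ve$. Finally, let $\hat g$ approximate the characteristic function of $\Gamma(\kappa,\ve)\cap\{1<|\xi|<2\}$. Then $|g|\gtrsim\ve$ for $|y|\le\frac12$, so $\|g\|_{L^p}\gtrsim\ve^{1/2}\|g\|_{L^2}$.
\end{proof}

Around a point $(u_1,x_1)\in K$ we use coordinates $y$, where $y_1=u-u_1$ and $(y_2,y_3)$ are normal coordinates on $S^2$, scaled so that the metric of the rays is Euclidean at $y=0$. Fix a compact interval $I_0$ of positive length in the interior of $I$. By Lemma \ref{rays}, for every large $t$ there is a cone
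\[
\Gamma_t=\Gamma(\kappa,\ve),\qquad\ve=c_0e^{-\gamma t},\qquad|\kappa+f(u_1)|\lesssim\ve,
\]
such that all rays leaving $y=0$ with a direction in $\Gamma_t$ satisfy $u(t)\in I_0$. Reversing these rays produces waves that focus at time $t$.

\begin{lemma}\label{focus}
Let $\hat g\in C_0^\infty(\Gamma_t\cap\{|\xi|<2\})$ and $g_\lambda=\lambda^{3/p}\chi_0(y)g(\lambda y)$, where $\chi_0$ is a fixed cutoff equal to one near $y=0$. There are smooth data $\Psi_\lambda$, $\lambda\ge1$, supported in $K_0$, with
\begin{equation}\label{norms}
\|\Psi_\lambda\|_\sigma\lesssim\lambda^{\sigma-s_p}\|g\|_{L^2}\qquad(0\le\sigma\le2).
\end{equation}
As $\lambda\to\infty$ for fixed $t$ and $g$, we have $\Psi_\lambda\to0$ in $\mathcal D'$, and the corresponding solutions satisfy $\psi_\lambda(t)-g_\lambda\to0$ uniformly on $K$.
\end{lemma}

\begin{proof}
We replace the $u$-axis by a large circle and extend the coefficients of $A$ as positive functions, without changing them within distance $t+1$ of $I\cup J$. By finite speed of propagation, this does not affect solutions with data in $K_0$ up to time $t$. Now $A$ is a positive elliptic operator on a closed manifold, and $e^{-it\sqrt A}$ is a Fourier integral operator associated with the geodesic flow \cite[Section 29.1]{Ho}.

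Let $h_\lambda=e^{-it\sqrt A}g_\lambda$. Choose $\chi\in C_0^\infty(I)$ equal to one near $I_0$, and put
\[
\Psi_\lambda=\chi\cdot(h_\lambda,\,i\sqrt Ah_\lambda).
\]
Microlocally, $g_\lambda$ is $O(\lambda^{-\infty})$ away from $y=0$ and away from the directions in $\operatorname{supp}\hat g$. By the choice of $\Gamma_t$, the cutoff $\chi$ therefore changes the data only by $O(\lambda^{-\infty})$ in $C^\infty$. Without the cutoff, the solution at time $t$ is exactly $g_\lambda$. Also, $g_\lambda\to0$ weakly in $L^2$, so $\Psi_\lambda\to0$ in $\mathcal D'$.

By local ellipticity, with constants independent of the circle,
\[
\|\chi h\|_{H^2}+\|\chi\sqrt Ah\|_{H^1}\lesssim\|Ah\|_{L^2}+\|h\|_{L^2},\qquad
\|\chi\sqrt Ah\|_{H^{-1}}\lesssim\|h\|_{L^2}.
\]
The second bound is dual to $\|\sqrt A\chi h\|_{L^2}\lesssim\|h\|_{H^1}$. Since $\|A^ih_\lambda\|_{L^2}=\|A^ig_\lambda\|_{L^2}\lesssim\lambda^{2i-s_p}\|g\|_{L^2}$ for $i=0,1$, we obtain \eqref{norms} for $\sigma=0,2$, and by interpolation in between.
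\end{proof}

For $p>2$ we have $0<s_p<2$, and \eqref{norms} implies
\begin{equation}\label{blocks}
2^{js_p}\|\Pi_j\Psi_\lambda\|_0\lesssim\min\big\{(2^j/\lambda)^{s_p},(\lambda/2^j)^{2-s_p}\big\}\,\|g\|_{L^2}.
\end{equation}
If $\hat g\ge0$, then $|g|$ is even. Near $y=0$ the set $K$ contains a half-space, so
\begin{equation}\label{lower}
\liminf_{\lambda\to\infty}\|\psi_\lambda(t)\|_{L^p(K)}\gtrsim\|g\|_{L^p}.
\end{equation}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main}]
(i) We apply Theorem \ref{split} with $N=4$ and write $\phi=\phi_\infty+\zeta/r$, where $r\phi_\infty$ has the data $\cR\Psi_0$. These data are smooth and supported in a fixed compact set, and each of their Sobolev norms is $\lesssim\|\Psi_0\|_0$. Since $c=-\frac2\pi\int r\psi_1\,du\,dx$, the solutions $\phi$ and $\phi_\infty$ have the same constant $c$. Theorem \ref{smooth} gives \eqref{price} and \eqref{global} for $\phi_\infty$. The term $\zeta/r$ is $O(t^{-4})$ in $L^p(K)$. For $p=\infty$ it is $O(r^{-1}\jb\tau^{-4})$ everywhere, which is bounded by the right side of \eqref{global}.

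(ii) Fix a large $t$ and a function $g\ne0$ as in Lemma \ref{focus}, with $\hat g\ge0$. In this paragraph constants may depend on $t$ and $g$. We claim that no bound $\|\psi(t)\|_{L^p(K)}\le C\|\Psi_0\|_{s,q}$ holds for smooth data in $K_0$. If $s<s_p$, this follows from \eqref{blocks} and \eqref{lower}, because $\|\Psi_\lambda\|_{s,q}\to0$. If $s=s_p$, consider $\Psi_0=\sum_{i=1}^m\Psi_{\lambda_i}$, where the $\lambda_i$ are powers of two increasing sufficiently fast. By \eqref{blocks}, $\|\Psi_0\|_{s_p,q}\lesssim m^{1/q}$. For $p<\infty$, the functions $\psi_\lambda(t)$ are bounded in $L^p(K)$ and tend to zero almost everywhere. The Brezis-Lieb lemma and \eqref{lower} then give $\|\psi(t)\|_{L^p(K)}\gtrsim m^{1/p}$. For $p=\infty$, the value at $y=0$ is $\gtrsim m$ in modulus, because $g(0)>0$. Since $q>q_p$, the claim follows.

For large integers $n$ and all $m\in\mathbb N$, consider the sets
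\[
\{\Phi_0\in\cB^s_q:\|\phi(n)\|_{L^p(K)}\le m\},
\]
where distributions are restricted to the interior of $K$. They are closed, since the $L^p$ norm is lower semicontinuous under convergence in $\mathcal D'$. They are convex and symmetric, so by the claim they have empty interior. By Baire's theorem, some $\Phi_0$ lies in none of them.

(iii) For the lower bound, we choose the point $(u_1,x_1)\in K$ on the photon sphere if possible, in which case $|\kappa|\lesssim\ve$. Take $g$ from Lemma \ref{cones}(b) for the cone $\Gamma_t$, normalized in $L^2$. By \eqref{norms} and \eqref{blocks}, the data $\Psi_\lambda/r$ are bounded in $\cX_p$ uniformly in $t$ and $\lambda$. Now \eqref{lower} gives $\mu_p(t)\gtrsim\ve^\alpha\gtrsim e^{-\alpha\gamma t}$.

For the upper bound, fix a large $t$ and a sequence of data as in the definition of $\mu_p$, and put $v_n=\psi^{(n)}(t)$. By Lemma \ref{bounded}, $\|v_n\|_{Y_p}\lesssim1$. By Rellich's theorem, $\|\Psi_0^{(n)}\|_{s_p-1}\to0$, and hence $v_n\to0$ in $H^{s_p-1}$.

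Let $\psi$ be any solution with distributional data in $K_0$. By propagation of singularities \cite[Section 26.1]{Ho}, a covector can lie in the wave front set of $\psi(t)$ only if the ray in its direction, or in the opposite direction, is in $K_0$ at time $t$. We apply Lemma \ref{rays}(a) with a slightly enlarged $J$. It follows that $K$ is covered by finitely many small coordinate balls, centered at points $(u_i,x_i)\in K$, over whose doubles these covectors lie in
\[
\Gamma_i=\Gamma(f(u_i),C_1e^{-\gamma t})\cup\Gamma(-f(u_i),C_1e^{-\gamma t}).
\]
The balls depend on $t$, but $C_1$ does not. Let $\chi_i$ be a smooth function supported in the $i$-th doubled ball. Then the Fourier transform of $\chi_i\psi(t)$ decreases rapidly outside $\Gamma_i$. By the closed graph theorem, the map $\Psi_0\mapsto(1-1_{\Gamma_i}(D))\chi_i\psi(t)$ is bounded from the norm $\|\cdot\|_{s_p-1}$ to $H^2\subset L^p$. This part therefore tends to zero along our sequence, and Lemma \ref{cones}(a) gives
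\begin{equation}\label{patch}
\|\chi_iv_n\|_{L^p}\lesssim e^{-\alpha\gamma t}\|\chi_iv_n\|_{Y_p}+o(1)\qquad(n\to\infty).
\end{equation}
The implicit constant is independent of $i$ and $t$, because the charts belong to a compact family.

If $p<\infty$, we choose the $\chi_i$ with $\sum\chi_i^2\le1$ and with equality on $K$. By the triangle inequality in $L^{p/2}$, we have $\|v_n\|_{L^p(K)}^2\le\sum_i\|\chi_iv_n\|_{L^p}^2$. Since $[\Lambda^{s_p},\chi_i]$ has order $s_p-1$,
\[
\sum_i\|\chi_iv_n\|_{H^{s_p}}^2\le\|v_n\|_{H^{s_p}}^2+o(1).
\]
Together with \eqref{patch}, this yields $\mu_p(t)\lesssim e^{-\alpha\gamma t}$.

If $p=\infty$, we take for $\chi_i$ a rescaled copy of a fixed bump function, equal to one on the $i$-th ball. In three dimensions, $\|\chi_i\|_{Y_\infty}^2\lesssim\|\chi_i\|_{H^1}\|\chi_i\|_{H^2}\lesssim1$, uniformly in the radius. Since $Y_\infty$ is an algebra, $\|\chi_iv_n\|_{Y_\infty}\lesssim1$. Taking the maximum over $i$ in \eqref{patch} gives the same bound.
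\end{proof}

\end{document}
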